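\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\aug}{\operatorname{aug}}
\newcommand{\Fr}{\mathrm{Fr}}
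\newcommand{\nc}[1]{\lVert#1\rVert_{\mathrm{coef}}}
\newcommand{\nv}[1]{\lVert#1\rVert_{\mathrm{val}}}

\begin{document}
\title[A $q$-expansion principle for Maass forms]{A $q$-expansion principle for Maass forms at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Certain Maass cusp forms are known, through $q$-hypergeometric identities, to give elements of the Habiro ring. We prove a general principle behind these examples, together with its converse. Let $f$ be a linear combination of Maass cusp forms attached to even Artin representations, dihedral or not. At every prime outside an explicit set of divisors of twice the level, the Fourier coefficients of $f$, the values of its quantum modular form, and the coefficients of its Habiro expansion have exactly the same $p$-adic size. For forms from a real quadratic field that are supported away from $2$ and the discriminant, we obtain a criterion over $\Z$: the Fourier coefficients are integers if and only if half of the quantum modular form lies in the Habiro ring. The principle extends to Artin representations of higher dimension. The converse direction rests on an asymptotic form of Iwasawa's conjecture $\mu=0$, which we prove for tame twists.
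\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

We first recall the ring in which our series live. With $(q)_m:=(1-q)\cdots(1-q^m)$, the \emph{Habiro ring} \cite{Ha} is $\widehat{\Z[q]}:=\varprojlim\Z[q]/((q)_m)$. Each of its elements is uniquely a series
\begin{equation}\label{habiro}
\sum_{m\ge0}h_m(q)\,(q)_m,\qquad \deg h_m\le m,
\end{equation}
with $h_m\in\Z[q]$, and so has a Taylor expansion at every root of unity. If the $h_m$ may have complex coefficients, then by the Chinese remainder theorem every family of formal expansions, one at each root of unity, comes from exactly one series \eqref{habiro}.

Maass forms enter through the series of Andrews, Dyson, and Hickerson \cite{ADH}, which can be written as
\begin{equation}\label{sigma}
\sigma(q)=2\sum_{m\ge0}(-1)^m(q)_m,\qquad
\sigma^*(q)=-2\sum_{m\ge0}q^{m+1}\prod_{j=1}^m\big(1-q^{2j}\big).
\end{equation}
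(For $|q|<1$ the even and odd partial sums of the first series are averaged.) Cohen \cite{Co} proved that $q\sigma(q^{24})$ and $q^{-1}\sigma^*(q^{24})$ list the positive and the negative Fourier coefficients of a Maass cusp form. Their values at roots of unity are one of Zagier's first quantum modular forms \cite{Za}. More examples were studied in \cite{BK,LNR,KRW}. Using Bailey pairs and work of Zwegers \cite{Zw}, Bringmann, Lovejoy, and Rolen \cite{BLR} found infinite families of Maass cusp forms that give elements of $\widehat{\Z[q]}$.

All of these forms come from real quadratic fields. In each case a special identity displays two kinds of integrality at once, one at $q=0$ and one at the roots of unity. In this paper we show that the two kinds are equivalent, whether or not an identity is available.

We say that a Maass cusp form $f$ has \emph{Galois type} if it is a linear combination of forms $g(m\tau)$, where $m\ge1$ and $g$ is a newform of weight $0$ whose $L$-function is that of an irreducible even representation $\rho\colon G_\Q\to\mathrm{GL}_2(\C)$. The $\rho$ that occur are the \emph{constituents} of $f$. Conjecturally, every cusp form of eigenvalue $1/4$ on a congruence subgroup has Galois type once $\tau$ is rescaled. For $\tau=u+iv$ we write
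\[
f(\tau)=v^{\frac12}\sum_{n\ne0}A(n)K_0(2\pi|n|v)e^{2\pi inu},\qquad f^\pm(q):=\sum_{n>0}A(\pm n)q^n.
\]
At each root of unity $\zeta$, the series $f^+$ has a radial limit $f^+(\zeta)$ and a complete asymptotic expansion. These expansions determine polynomials $h_m\in\C[q]$ as in \eqref{habiro}.

For a prime $p$, fix an isomorphism $\C\cong\overline\Q_p$ and let $|\cdot|_p$ be the resulting absolute value. For a polynomial, $|\cdot|_p$ denotes the maximum over its coefficients. An odd prime $p$ is \emph{exceptional} for $f$ if some constituent has dihedral projective image of order $2p^k$ and is induced from a quadratic field in which $p$ ramifies.

\begin{theorem}\label{main}
Let $f$ be a Maass cusp form of Galois type and let $p$ be an odd prime. If $p$ is exceptional, assume that $A(n)=0$ whenever $p\mid n$. Then
\begin{equation}\label{principle}
\sup_{n>0}|A(n)|_p=\sup_{\zeta}|f^+(\zeta)|_p=\sup_{m\ge0}|h_m|_p.
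\end{equation}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Exceptional primes divide the level $N$, and tetrahedral, octahedral, and icosahedral constituents contribute none. In particular, if the $A(n)$ are rational, then they lie in $\Z[\frac1{2N}]$ exactly when the coefficients of all $h_m$ do.
\item Apply the theorem to a difference of two forms. It says that their Fourier coefficients are congruent modulo $p^k$ if and only if their quantum modular forms are congruent modulo $p^k$ at every root of unity.
\item For every odd $p$, with no assumption on the support, our proof shows that the first supremum is at most the second and that the second equals the third.
\end{enumerate}
\end{remarks}

In the setting of real quadratic fields we can include $p=2$. At this prime the negative coefficients matter, and the factor $2$ in \eqref{sigma} turns out to be universal.

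\begin{theorem}\label{quadratic}
Let $F$ be a real quadratic field of discriminant $D$. Let $f$ be a Maass cusp form of Galois type whose constituents are induced from $F$, and suppose that $A(n)=0$ unless $\gcd(n,2D)=1$. Then
\[
\tfrac12f^+\in\widehat{\Z[q]}\quad\Longleftrightarrow\quad A(n)\in\Z\ \text{ for all } n\neq0.
\]
\end{theorem}

Here the left side means that $\frac12h_m\in\Z[q]$ for all $m$. Cohen's form is a case with $D=24$. All coefficients of $\sigma^*$ are even while $\sigma^*(1)=-2$, so both signs of $n$ are needed.

The principle is not confined to dimension two. Let $c$ be a complex conjugation. We call an Artin representation $\rho$ of $G_\Q$ \emph{admissible} if it is irreducible, $\dim\rho\ge2$, and $\rho(c)=\pm1$. Write $L(s,\rho)=\sum a_\rho(n)n^{-s}$ and $f_\rho:=\sum a_\rho(n)q^n$. Let $\cA$ be the span of all $f_\rho(q^m)$ with $\rho$ admissible. Each element of $\cA$ has formal expansions at the roots of unity, defined by $L$-values in \eqref{expansion}.

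\begin{theorem}\label{higher}
The equalities \eqref{principle} hold for every $f^+=\sum A(n)q^n\in\cA$ and every prime $p$ that exceeds the dimension of each constituent and is unramified in each constituent.
\end{theorem}

For holomorphic forms, statements of this kind come from the geometry of modular curves \cite{Ka} or from their integral cohomology \cite{AS,Va}. Neither is available for Maass forms, and we use Iwasawa theory instead. The passage from coefficients to values builds on the congruences of Deligne and Ribet \cite{DR} and on the equivariant main conjecture in the cases proved by Johnston and Nickel \cite{JN}.

The reverse passage requires that certain $L$-values are not all divisible by $p$. Let $\Q_\infty$ be the cyclotomic $\Z_p$-extension of $\Q$. If $\rho$ is \emph{totally odd}, meaning that $\rho(c)=-1$, put
\begin{equation}\label{mudef}
\mu(\rho):=\lim_{\xi}v_p\big(2^{-\dim\rho}L(0,\rho\otimes\xi)\big),
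\end{equation}
where $\xi$ runs over the characters of $\Gal(\Q_\infty/\Q)$ of finite order tending to infinity. Iwasawa's conjecture predicts that $\mu(\rho)=0$. Ferrero and Washington \cite{FW} proved this for Dirichlet characters, but it is open in general. The following substitute is enough for us.

\begin{theorem}\label{mu}
Let $p$ be any prime and let $\rho$ be a totally odd Artin representation of $G_\Q$. There is a constant $C$ such that, for all large $n$, some real cyclic field $L$ of degree $p^n$ that is unramified at $p$ satisfies
\[
\sum_{\eta}|\mu(\rho\otimes\eta)|\le C.
\]
Here $\eta$ runs over the $p^{n-1}(p-1)$ faithful characters of $\Gal(L/\Q)$.
\end{theorem}

\begin{remark}
Tame towers are the subject of the horizontal Iwasawa theory of Kriz and Nordentoft \cite{KN}. A horizontal main conjecture for abelian characters is studied in \cite{Hor}. Our choice of ramified primes through Chebotarev's theorem and reciprocity is in the spirit of Kolyvagin systems \cite{MR}.
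\end{remark}

Section \ref{prelim} sets up the operators, measures, and $p$-adic $L$-functions that we need. Section \ref{proofs} contains the proofs, beginning with Theorem \ref{mu}. Section \ref{questions} lists what remains open.

\section{Preliminaries}\label{prelim}

From now on $|\cdot|=|\cdot|_p$, except on values of $\mu$ and orders of groups. We let $K$ be a sufficiently large finite extension of $\Q_p$, with ring of integers $\cO$ and uniformizer $\pi$. For a finite set $S$ of primes, $L_S$ denotes an $L$-function with its Euler factors at $S$ removed. The group $G_S$ is the Galois group of the maximal extension of $\Q$ unramified outside $S$ and $\infty$.

\subsection{Artin series and Hecke operators}\label{series}

The letter $f$ now denotes a series $\sum a_f(n)q^n$ in $\cA$. Thus
\begin{equation}\label{decomp}
L(s,f):=\sum_{n\ge1}a_f(n)n^{-s}=\sum_{i=1}^rD_i(s)L(s,\rho_i)
\end{equation}
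with distinct admissible $\rho_i$ and finite Dirichlet series $D_i$. We write $f=\sum f_i$ accordingly, and we set $P_v(\rho;X):=\det(1-X\Fr_v\mid\rho^{I_v})$.

Put $V_mf:=f(q^m)$ and $U_mf:=\sum a_f(mn)q^n$. For a periodic function $\phi$, put $f\otimes\phi:=\sum\phi(n)a_f(n)q^n$. Two special cases are $f|_{b,M}$, the part of $f$ with $n\equiv b\pmod M$, and $f^S$, the part with $n$ prime to $S$. Since Euler factors are reciprocals of polynomials, $\cA$ is stable under $U_m$, $V_m$, and twists by Dirichlet characters $\chi$. Every periodic function is a combination of functions $n\mapsto\chi(n/m)$. Hence $f\otimes\phi\in\cA$, and its constituents are Dirichlet twists of the $\rho_i$.

For integers $k\ge0$ the value $L(-k,\rho_i)$ is finite, and it vanishes exactly when $\rho_i(c)=(-1)^k$. By the Siegel--Klingen theorem and Brauer induction, $f\mapsto L(-k,f)$ commutes with $\operatorname{Aut}(\C)$. We define
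\begin{equation}\label{expansion}
f(\zeta e^t):=\sum_{k\ge0}L\big(-k,f(\zeta q)\big)\frac{t^k}{k!}\in\C[[t]].
\end{equation}
For a Maass cusp form the twisted $L$-functions are entire and of polynomial growth in vertical strips. Mellin inversion then shows that \eqref{expansion} is the asymptotic expansion as $t\to0^-$.

An element $t\in K^r$ acts by $tf:=\sum t_if_i$. Let $\T\subset\cO^r$ be the $\cO$-algebra generated by
\[
z:=(\rho_i(c))_i\qquad\text{and}\qquad e_j(g):=\big(\tr\wedge^j\rho_i(g)\big)_i\quad(g\in G_\Q,\ j\geq1).
\]
It has full rank. For a Maass form we have $f^-=zf^+$. In general,
\begin{equation}\label{sign}
z(f|_{b,M})=(zf)|_{-b,M},\qquad L(0,zf)=-L(0,f).
\end{equation}
The two quantities that we shall compare are
\[
\nc f:=|2|\sup_n\max\{|a_f(n)|,|a_{zf}(n)|\},\qquad \nv f:=\sup_{b,M}|L(0,f|_{b,M})|.
\]
Neither is increased by $U_m$, $V_m$, $z$, or restriction to residue classes.

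For fixed $n$ and almost all primes $\ell$, we have
\[
a_f(n\ell^k)=\sum_i\tr\operatorname{Sym}^k\rho_i(\Fr_\ell)\,a_{f_i}(n).
\]
By Chebotarev's theorem, the decomposition \eqref{decomp} is therefore unique, and the $e_j(g)$ do not increase $\sup_n|a_f(n)|$. So $\T$ does not increase $\nc\cdot$. If $p>\dim\rho_i$ for all $i$, then $z=e_1(c)/e_1(1)$ and $e_1(1)$ is a unit, so that $\nc f=\sup_n|a_f(n)|$.

The algebra $\T$ is a product of local rings. Constituents in the same local factor have congruent characteristic polynomials. For odd $p$ they therefore have the same dimension and the same sign.

We shall work under one of the following hypotheses. Both are preserved by the operators $U_m$, $z$, and $\otimes\,\phi$.
\begin{enumerate}
\item[(A)] The prime $p$ is odd. Each constituent either has dimension $2$, or has dimension less than $p$ with $I_p$ acting by scalars.
\item[(B)] We have $p=2$, all constituents are induced from characters of one real quadratic field $F$, and $a_f(n)=0$ for even $n$.
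\end{enumerate}

\subsection{Measures and the Habiro ring}

All measures are bounded, and $\|\nu\|$ is the supremum of $|\nu(Y)|$ over compact open sets $Y$. We identify measures on $\Z_p^\times$ with elements of $\cO[[\Z_p^\times]][\frac1p]$, and write $[u]$ for group elements. Let $\Gamma:=1+2p\Z_p$. The ring $(\cO/\pi)[[\Z_p^\times]]$ is free over the domain $(\cO/\pi)[[\Gamma]]$. Hence
\begin{equation}\label{isometry}
\|e\nu\|=\|\nu\|\qquad\text{if $e\in\cO[[\Gamma]]$ is not divisible by $\pi$.}
\end{equation}

We say that $f$ \emph{has a measure} if there is a measure $\nu_f$ on $\Z_p$ such that
\begin{equation}\label{moments}
\int\phi(x)x^k\,d\nu_f=L(-k,f\otimes\phi)
\end{equation}
for all $k\ge0$ and all locally constant $\phi$. The next lemma is a form of the $p$-adic description of the Habiro ring in \cite{Ha,GSWZ}.

\begin{lemma}\label{norms}
Suppose that $f|_{b,M}$ has a measure whenever $p\nmid M$. Then
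\[
\nv f=\sup_\zeta|f(\zeta)|=\sup_m|h_m|.
\]
\end{lemma}

\begin{proof}
Write $\nu_{b,M}$ for these measures, so that $\nv f=\sup\|\nu_{b,M}\|$. Clearly $\sup|f(\zeta)|\le\sup|h_m|$.

For $\xi\in\mu_{p^\infty}$ we have $\int\xi^xd\nu_{b,M}=M^{-1}\sum_{\zeta^M=1}\zeta^{-b}f(\zeta\xi)$. By Weierstrass preparation, applied to $\int(1+T)^xd\nu_{b,M}$, the absolute value of the left side tends to $\|\nu_{b,M}\|$ as the order of $\xi$ grows. So $\nv f\le\sup|f(\zeta)|$.

Finally, fix $m$. Choose $M$ prime to $p$ such that $q^M-1$ is topologically nilpotent in $\cO[q]/((q)_m)$. The element
\[
\sum_{b=0}^{M-1}\int q^b\big(q^M\big)^{(x-b)/M}d\nu_{b,M}(x)\in K[q]/((q)_m)
\]
has coefficients of absolute value at most $\nv f$. By \eqref{moments}, its expansion at each root of $(q)_m$ is the truncation of \eqref{expansion}. It therefore equals $\sum_{j<m}h_j(q)(q)_j$, which gives $\sup|h_j|\le\nv f$.
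\end{proof}

\subsection{$p$-adic $L$-functions}\label{padic}

Let $F$ be totally real. We use three results of Deligne and Ribet \cite{DR}; see also \cite{Ri}.
\begin{enumerate}
\item[(DR1)] Let $F'/F$ be an abelian CM extension containing $w$ roots of unity. Its partial zeta values at $s=0$, taken over the ideals prime to the ramified primes, lie in $w^{-1}\Z$.
\item[(DR2)] Let $S$ be a finite set of primes of $F$ containing those above $p$. Let $\cC$ be the Galois group of the maximal abelian extension of $F$ unramified outside $S$ and $\infty$, and let $N\colon\cC\to\Z_p^\times$ be the cyclotomic character. For each $a\in\cC$ there is a $\Z_p$-valued measure $\lambda_a$ on $\cC$ with
\[
\int\psi N^kd\lambda_a=\big(1-\psi(a)N(a)^{k+1}\big)L_S(-k,\psi)
\]
for all $k\ge0$ and all characters $\psi$ of finite order.
\item[(DR3)] The Iwasawa power series attached in this way to a totally odd $\psi$ is divisible by $2^{[F:\Q]}$.
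\end{enumerate}

By Weierstrass preparation, the limit \eqref{mudef} exists for $\rho=\Ind_F^\Q\psi$, and
\begin{equation}\label{positive}
\mu(\Ind_F^\Q\psi)\ge0.
\end{equation}
Any totally odd $\rho$ is an integral combination of such representations, all factoring through its image. To see this, apply Brauer's theorem, enlarge each subgroup by the central element $c$, and keep the odd characters. We call the result a \emph{Brauer decomposition}. It shows that $\mu(\rho)$ always exists.

Now let $p$ be odd and let $\omega$ be the Teichm\"uller character. For totally odd $\rho$, a Brauer decomposition gives an element $\cL(\rho)\in\operatorname{Frac}\cO[[\Gamma]]$. Its value at the character $x\mapsto\xi(x)x^k$, with $\xi$ of finite order, is $L_{\{p\}}(-k,\rho\,\xi\omega^{-k})$ for $k\ge1$. If $\rho$ is monomial, this also holds for $k=0$. For $S\ni p$ we put
\[
\cL_S(\rho):=\cL(\rho)\prod_{v\in S\setminus\{p\}}P_v(\rho;[v]),
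\]
where $[v]$ is the projection of $v$ to $\Gamma$. The $p$-adic Artin conjecture, proved by Greenberg \cite[Proposition 5]{Gr} and Wiles \cite{Wi1}, gives
\begin{equation}\label{artin}
\cL(\rho)\in\cO[[\Gamma]][\tfrac1p]\qquad\text{if $\rho$ is also admissible.}
\end{equation}

Let $\cG$ be the Galois group of a totally real extension of $\Q$ that is finite over $\Q_\infty$ and unramified outside $S$. Put $\Lambda:=\Z_p[[\cG]]$, with total ring of fractions $\mathcal Q$. Let $C^\bullet$ be the perfect complex of $\Lambda$-modules with $R\Hom_\Lambda(C^\bullet,-)=R\Gamma(G_S,-)$. It has amplitude $[-2,0]$ and torsion cohomology, and $H^0(C^\bullet)=\Z_p$.

\begin{theorem}[{Johnston--Nickel \cite[Corollary 1.2]{JN}}]\label{eimc}
Suppose that $\cG$ has an abelian Sylow $p$-subgroup. Then there is an element $Z\in K_1(\mathcal Q)$ with the following properties. Its image in $K_0(\Lambda,\mathcal Q)$ is $-[C^\bullet]$. Its determinant on $\rho(1)\otimes\cO[[\Gamma]]$ is $\cL_S(\rho)$ for every Artin representation $\rho$ such that $\rho(1)$ factors through $\cG$.
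\end{theorem}

Here and below, Galois groups act on group rings through the tautological character. A finite linear group of degree less than $p$ has abelian Sylow $p$-subgroups, so the theorem applies to all groups that arise under (A).

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{mu}}

For a number field $E'$, let $X(E')$ be the unramified Iwasawa module of its cyclotomic $\Z_p$-extension, and let $\mu(E')$ be its $\mu$-invariant. The localization $X(E')_{(p)}$ at the prime $(p)$ of the Iwasawa algebra has length $\mu(E')$.

\begin{proposition}\label{rank}
Let $E/\Q$ be a finite Galois extension containing $\mu_{2p}$. There is a constant $C$ such that, for every $n\geq1$, there is a real cyclic field $L$ of degree $p^n$ with the following properties. Every prime that ramifies in $L$ is totally ramified in $L$ and splits completely in $E$. For every $E'\subseteq E$, the module $X(E'L)_{(p)}$ is generated by $C$ elements.
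\end{proposition}

\begin{proof}
\emph{Selmer groups.} Put $G:=\Gal(E/\Q)$, and let $S$ consist of the primes ramified in $E$. Let $\F$ be a finite splitting field for $G$ of characteristic $p$. Put $R:=\F[[T]]$ and $\K:=\F((T))$. Let $\Psi\colon G_\Q\to R^\times$ be the character that sends a generator of $\Gal(\Q_\infty/\Q)$ to $1+T$.

Consider $\K$-representations $W$ on which an open subgroup of $G_\Q$ acts through $\Psi$. Let $\Sel(W)\subseteq H^1(G_\Q,W)$ consist of the classes that are trivial at all finite primes. No finite prime splits completely in $\Q_\infty$, so $H^0(\Q_v,W)=0$ for all finite $v$. Hence $\Sel$ is left exact.

Let $W_1,W_2,\dots$ be the twists by $\K(\Psi)$ of the simple $\F[G]$-modules, and let $W_i^0\subset W_i$ be the natural $R$-lattices. Put $W_i^*:=\Hom_\K(W_i,\K\otimes\mu_p)$. We fix a generator of $\mu_p$, so that the pairing $\langle\ ,\ \rangle$ takes values in $\K$.

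Let $m_i:=\dim\Sel(W_i)$. We claim that the classes in $H^1(G_S,W_i^*)$ that are trivial at $\infty$ form a space of dimension at least $m_i$. Let $M$ be the Cartier dual of $W_i^0/T^k$. Apply the Greenberg--Wiles formula \cite[(8.7.9)]{NSW} to $M$, with no condition at $S$ and the zero condition at $\infty$. The local factor is at least $|M|$ at $p$, at least $1$ at the other primes of $S$, and at least $|M|^{-1}$ at $\infty$. The global $H^0$ terms are bounded in $k$. Letting $k\to\infty$ proves the claim.

Choose cocycles $b_{i1},\dots,b_{im_i}$ on $G_S$ that give a basis of $\Sel(W_i)$. Choose cocycles $a_{i1},\dots,a_{im_i}$ that give independent classes in $H^1(G_S,W_i^*)$, trivial at $\infty$. We scale them to take values in $W_i^0$ and in its dual lattice, respectively.

\emph{A non-degenerate pairing.} Let $H\subset G_S$ be the subgroup fixing $E\Q_\infty=E(\mu_{p^\infty})$. Our cocycles define an equivariant homomorphism
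\[
H\longrightarrow\mathcal V:=\bigoplus_i\big(W_i^*\oplus W_i\big)^{m_i}.
\]
We show that its image is Zariski dense. Take $\gamma_0\in G_E$ with $u:=\Psi(\gamma_0)\ne1$. This element is central in $G_S/H$, and it acts by $u$ on each $W_i$ and by $u^{-1}\neq u$ on each $W_i^*$. So these absolutely simple modules are pairwise non-isomorphic, and their first cohomology over $G_S/H$ vanishes.

If the image did not span $\mathcal V$, then by Schur's lemma, for some $i$, a non-trivial combination of the $a_{i\alpha}$, or of the $b_{i\beta}$, would vanish on $H$. This contradicts inflation--restriction. Moreover, the image is an additive group stable under $\gamma_0+\gamma_0^{-1}$, which acts as the scalar $u+u^{-1}$. It therefore contains the span of a basis of $\mathcal V$ over the infinite ring $\F_p[u+u^{-1}]$, and so it is dense.

Fix $s>\max m_i$. For $g_1,\dots,g_s\in H$, consider the square matrices
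\[
\mathcal M_i:=\Big(\sum_{j=1}^s\langle a_{i\alpha}(g_j),b_{i\beta}(g_j)\rangle\Big)_{\alpha,\beta}.
\]
Their determinants are given by non-zero polynomials on $\mathcal V^s$. By density we can fix the $g_j$ so that none of them vanishes. Choose $d$ such that $T^d$ divides no $\det\mathcal M_i$. Choose $d'$ such that $T^{d'}$ kills the finite groups $H^0(\Q_v,W_i/W_i^0)$ for $v\in S$, and also kills the restrictions to $\R$ of the integral classes $a_{i\alpha}$.

\emph{The ramified primes.} Let $n$ be given. Take $\gamma\in G_E$ close to $1$ with $\Psi(\gamma)\ne1$. Then take Frobenius elements $\phi_j\in G_S$, at distinct primes $\ell_j\notin S$, much closer still to $g_j\gamma$. By continuity and Chebotarev's theorem, we can arrange that each $\phi_j$ fixes $E(\mu_{2p^n})$, that $T^{d+d'}$ divides $\Psi(\gamma)-1$, and that
\begin{equation}\label{approx}
\Big(\sum_j\frac{\Psi(\gamma)-1}{\Psi(\phi_j)-1}\langle a_{i\alpha}(\phi_j),b_{i\beta}(\phi_j)\rangle\Big)_{\alpha,\beta}\equiv\mathcal M_i\pmod{T^d}.
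\end{equation}

Let $\kappa_j\colon G_\Q\to\Z/p^n$ be a surjective character of conductor $\ell_j$. At $\ell_j$, take the cup product of the unramified character $\phi_j\mapsto1\in\F_p\cong\mu_p$ with $\kappa_j\bmod p$. Its invariant is a non-zero element of $\F_p$, and we rescale $\kappa_j$ to make it $1$. Put $\kappa:=\sum\kappa_j$, and let $L$ be the field cut out by $\kappa$. It is real because $\ell_j\equiv1\pmod{2p^n}$.

\emph{An obstruction to lifting.} Fix $i$ and omit it from the notation. For $k\le p^n$, put $W[k]:=W\otimes\K[x]/(x^k)$, where $g$ acts on the second factor by $(1+x)^{\kappa(g)}$. We claim that the map $\Sel(W[2])\to\Sel(W)$ is zero.

Suppose not. Then some cocycle $b=\sum y_\beta b_\beta$, with the $y_\beta\in R$ not all divisible by $T$, lifts to a locally trivial cocycle $b+xb'$. The cocycle relation reads
\[
b'(gh)=b'(g)+gb'(h)+\kappa(g)\,gb(h).
\]
So $\bar b':=b'\bmod W^0$ is a cocycle with values in $W/W^0$. On the decomposition group at a finite prime $v$, there are $w_v,w_v'\in W$ with
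\[
b(g)=gw_v-w_v,\qquad b'(g)=gw'_v-w'_v+\kappa(g)\,gw_v.
\]
Thus $w_v$ defines an element $\bar w_v\in H^0(\Q_v,W/W^0)$, and the class of $\bar b'$ at $v$ is $\kappa\cup\bar w_v$.

Now consider the local invariants of $a_\alpha\cup\bar b'\in H^2(G_\Q,\mu_p)\otimes\K/R$. They vanish at finite primes outside $S\cup\{\ell_j\}$, where both classes are unramified. At $S$ and at $\infty$ they are killed by $T^{d'}$. At $\ell_j$ we have $w_{\ell_j}=b(\phi_j)/(\Psi(\phi_j)-1)$, and by our normalization the invariant is $\langle a_\alpha(\phi_j),w_{\ell_j}\rangle$. The invariants sum to zero, so
\[
\sum_j\frac{\langle a_\alpha(\phi_j),b(\phi_j)\rangle}{\Psi(\phi_j)-1}\in T^{-d'}R\qquad\text{for all }\alpha.
\]
Multiplying by $\Psi(\gamma)-1$ and using \eqref{approx}, we get $\mathcal My\equiv0\pmod{T^d}$. Hence $T^d\mid\det\mathcal M$. This contradiction proves the claim.

\emph{Conclusion.} For $k\geq2$ the map $W[k]\to W$ has kernel $W[k-1]$ and factors through $W[2]$. By the claim and left exactness, $\dim\Sel(W_i[p^n])=m_i$.

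The representation $\Ind_{E'L}^\Q\K(\Psi)$ has a filtration by at most $|G|$ modules $W_i[p^n]$. Put $C:=|G|\max m_i$. By Shapiro's lemma, the classes in $H^1(G_{E'L},\K(\Psi))$ that are trivial at all finite primes form a space of dimension at most $C$.

Every continuous equivariant homomorphism $X(E'L)\to\K(\Psi)$ gives such a class. Indeed, it kills each decomposition subgroup of $X(E'L)$, because that subgroup is fixed by an open subgroup of the cyclotomic Galois group. One then applies inflation--restriction, globally and locally. Finally, the dimension of the space of these homomorphisms is the minimal number of generators of $X(E'L)_{(p)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mu}]
Choose $E$ containing the field cut out by $\rho$, and take $C$ and $L$ from Proposition \ref{rank}. Assume that $p^{n-1}(p-1)>C$. Let $L_0\subset L$ be the subfield of index $p$, and let $E'\subseteq E$ be a CM field.

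The kernel of the norm map from $Y:=X(E'L)_{(p)}$ to $X(E'L_0)_{(p)}$ is killed by the norm element $\mathcal N$ of $\Gal(L/L_0)$. So its length is at most that of $Y/\mathcal NY$. This last module is a module over $\Z_p[[T]]_{(p)}[\zeta_{p^n}]$, a discrete valuation ring of ramification index greater than $C$. Its quotient by $p$ has length at most $C$. It is therefore killed by $p$ and has length at most $C$. Hence $\mu(E'L)\le\mu(E'L_0)+C$.

On the other hand, $\mu(E'^+L)\ge\mu(E'^+L_0)$, since the norm maps on class groups are surjective in totally ramified extensions.

For a CM field $J$, let $\epsilon_J$ be the quadratic character of $J/J^+$ induced to $G_\Q$. The class number formula reads $2^{-[J^+:\Q]}L(0,\epsilon_J)=h_J^-/(Q_Jw_J)$. Applied along the cyclotomic tower, it gives $\mu(\epsilon_J)=\mu(J)-\mu(J^+)$. Taking $J=E'L$ and $J=E'L_0$, we obtain
\begin{equation}\label{sumbound}
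\sum_{\eta\text{ faithful}}\mu(\epsilon_{E'}\otimes\eta)\le C.
\end{equation}

Let $\Ind_F^\Q\psi$ occur in a Brauer decomposition of $\rho$, and let $E'/F$ be cut out by $\psi$. Then $\epsilon_{E'}$ is the sum of the inductions of the odd characters of $\Gal(E'/F)$. By \eqref{positive} and \eqref{sumbound}, we get $\sum_\eta|\mu(\Ind\psi\otimes\eta)|\le C$. Summing over the Brauer decomposition proves the theorem.
\end{proof}

\subsection{Trivial zeros and the existence of measures}

Values at roots of unity are $L$-values at $s=0$, where Euler factors can vanish. Ellerbrock and Nickel \cite{EN} proved the interpolation formula at this point, working with $L$-functions truncated at the ramified primes. We need to keep those Euler factors, and also the one at $p$. To do so we adapt Wiles's method of avoiding trivial zeros \cite{Wi2}.

Let $p$ be odd, and let $\rho$ be totally odd and as in (A). We call $g\in G_{\Q(\mu_{p^\infty})}$ \emph{suitable} for $\rho$ in either of two cases: $-\rho(g)$ has $p$-power order, or $\rho$ is dihedral and $\det(1-\rho(g))$ is a unit. This determinant is a unit in the first case as well.

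\begin{lemma}\label{suitable}
A suitable element exists if $\rho$ is two-dimensional and not dihedral. It also exists if $\rho^{I_p}\neq0$ and $p$ is not exceptional for $\rho$.
\end{lemma}

\begin{proof}
In the first case the projective image contains a Klein four-group, so $\rho(g)=-1$ for some commutator $g$.

Next suppose that $\rho=\Ind_F^\Q\psi$ is dihedral and that the commutator subgroup of its image is not a $p$-group. Take $g$ in the commutator subgroup of $G_\Q$ such that $\rho(g)\ne1$ has order prime to $p$. Since $\det\rho(g)=1$, this $g$ is suitable.

In the remaining cases $\rho(I_p)$ is a $p$-group. If $\dim\rho>2$, it is trivial. If $\rho$ is dihedral, then the ratio of $\psi$ and its conjugate has $p$-power order, $p$ is unramified in $F$, and one of the two characters is trivial on $I_p$. We can then take $g=c\iota$, where $\iota\in I_p$ acts on $\mu_{p^\infty}$ by inversion.
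\end{proof}

For a prime $\ell$, let $\Delta_\ell$ be the maximal $p$-quotient of $(\Z/\ell)^\times$. We write $\aug$ for evaluation at the trivial character.

\begin{proposition}\label{zeros}
Suppose that $g$ is suitable for each of $\rho_1,\dots,\rho_r$. There are a sequence of primes $\ell$ and elements $\theta_{i,\ell}\in\cO[\Delta_\ell]$ with the following properties.
\begin{enumerate}
\item[(i)] The order of $[p]$ in $\Delta_\ell$ tends to infinity.
\item[(ii)] For every character $\eta$ of $\Delta_\ell$,
\[
\eta\big(P_p(\rho_i;[p])\,\theta_{i,\ell}\big)=\aug\cL_{\{p,\ell\}}(\rho_i\otimes\eta).
\]
\item[(iii)] The numbers $\aug\theta_{i,\ell}$ tend to $\det(1-\rho_i(g))L(0,\rho_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be the field cut out by the $\rho_i$. Choose $e$ with $p^{1/p^e}\notin E(\mu_{p^\infty})$. Without changing $g$ on $E(\mu_{p^\infty})$, we may assume that it moves $p^{1/p^e}$. For each $n\ge e$, choose $\ell$ with Frobenius $g$ in $E(\mu_{p^n},p^{1/p^e})$. Then $\ell\equiv1\pmod{p^n}$, and $p$ is not a $p^e$-th power modulo $\ell$. This gives (i).

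Fix $\rho=\rho_i$ and a stable lattice $M$ in it. Let $S$ consist of $p$, $\ell$, and the primes ramified in $E$. Put $\mathcal R:=\cO[\Delta_\ell][[\Gamma]]$ and $\mathbf M:=M\otimes\mathcal R$. The element $g$ has no fixed vector on the residual representation of $\mathbf M(1)$. So $R\Gamma(G_S,\mathbf M(1))$ is represented by a square matrix over the local ring $\mathcal R$, in degrees $1$ and $2$. By Theorem \ref{eimc}, the Fitting ideal of $H^2(G_S,\mathbf M(1))$ has a generator $\Theta_S$ with $\eta(\Theta_S)=\cL_S(\rho\otimes\eta)$ for all $\eta$.

The coinvariants $\mathbf M_{G_S}$ vanish because $c$ acts as $-1$. By Poitou--Tate duality, $H^2(G_S,\mathbf M(1))$ therefore surjects onto $\bigoplus_{v\in S}\mathbf M_{G_{\Q_v}}$. Let $M_v$ be the torsion-free quotient of $M_{I_v}$. For $v\ne p,\ell$, the summand at $v$ surjects onto the cokernel of $1-\Fr_v$ on $M_v\otimes\mathcal R$. The summand at $p$ surjects onto the cokernel of $1-\Fr_p$ on $M_p\otimes\cO[\Delta_\ell]$. Comparing Fitting ideals gives
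\[
\Theta_S=\Theta\prod_{v\in S\setminus\{p,\ell\}}P_v(\rho;[v]),
\]
where $\Theta\in\mathcal R$ and the image of $\Theta$ in $\cO[\Delta_\ell]$ has the form $P_p(\rho;[p])\theta$. This $\theta=\theta_{i,\ell}$ satisfies (ii).

For (iii), write a Brauer decomposition as $\rho\oplus\rho_-\cong\rho_+$, taking $\rho_-=0$ if $\rho$ is dihedral. Since $g$ is suitable, $\det(1-\rho_-(g))\ne0$. Define $\theta_\pm\in K[\Delta_\ell]$ by $\eta(\theta_\pm)=L_{\{\ell\}}(0,\rho_\pm\otimes\eta)$. By (DR1), their denominators are bounded independently of $\ell$, because an extension totally ramified at $\ell$ adds no roots of unity of $p$-power order.

We have $\cL(\rho\eta)\cL(\rho_-\eta)=\cL(\rho_+\eta)$, and interpolation at $k=0$ holds for monomial representations. Hence $y:=\theta_-\theta-\theta_+$ vanishes at every $\eta$ with $P_p(\rho_+;\eta(p))\ne0$. It follows that $y$ is invariant under multiplication by $[p]^{[E:\Q]}$. Since $y$ has bounded denominators, (i) gives $\aug y\to0$.

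Finally, $\aug\theta_\pm=\det(1-\rho_\pm(g))L(0,\rho_\pm)$ does not depend on $\ell$, and $\aug\theta_-\ne0$. This proves (iii).
\end{proof}

\begin{proposition}\label{measure}
If $f$ satisfies (A) or (B), then $f$ has a measure.
\end{proposition}

\begin{proof}
First let $f=f_\rho^{\{p\}}$. Suppose that $\rho=\Ind_F^\Q\psi$ is dihedral. Use (DR2), with $S$ made up of the primes above $p$ and those where $\psi$ ramifies. Since $\rho$ is irreducible, some $a\in\cC$ has $N(a)=1$ and $\psi(a)\neq1$. Then $\nu_f=(1-\psi(a))^{-1}N_*(\psi\lambda_a)$.

Otherwise $p$ is odd. Define $\nu_f$ on $\Z_p^\times$ by letting its $\omega^j$-component be $\cL(\rho\omega^j)$ if $\rho\omega^j$ is totally odd, and $0$ if not. By \eqref{artin} this is a measure, and it satisfies \eqref{moments} for $k\ge1$. For $k=0$ we must show that
\[
\aug\cL(\rho')=P_p(\rho';1)L(0,\rho')
\]
for each totally odd twist $\rho'$ of $\rho$. If $\rho'$ has a suitable element, this follows from Proposition \ref{zeros}(ii) with $\eta=1$, together with (iii).

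If $\rho'$ has no suitable element, then by Lemma \ref{suitable} and (A) the group $I_p$ acts on it by non-trivial scalars. So $\rho'$ is the twist of a representation unramified at $p$ by a non-trivial character of $p$-power conductor. Apply Brauer's theorem before twisting. No term then has an Euler factor at $p$, so no term vanishes at $s=0$, and the formula follows from the monomial case.

If $f$ is supported on integers prime to $p$, then it is a combination of series $V_mf_\rho^{\{p\}}$ with $p\nmid m$. The operator $V_m$ corresponds to multiplication by $[m]$, so $f$ has a measure.

For general $f$, the series $U_p^jf$ are bounded and lie in a finite-dimensional space. Hence the numbers $L(-k,U_p^jf)$, for fixed $k$, and the measures of the series $(U_p^jf)^{\{p\}}$ are bounded in $j$. Transport the $j$-th of these measures to $p^j\Z_p^\times$, and give $p^j\Z_p$ the mass $L(0,U_p^jf)$. This defines a measure $\nu_f$. It satisfies \eqref{moments} because, for $k\geq1$, the remainder $p^{jk}L(-k,U_p^jf)$ tends to $0$.
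\end{proof}

\subsection{From coefficients to values}

Given $\rho_1,\dots,\rho_r$, let $S$ contain $p$ and all their ramified primes, and put $\cA_S:=\bigoplus_iKf_{\rho_i}^S$. The pairing $(t,f):=a_{tf}(1)$ identifies $\cA_S$ with the dual of $K^r$. By Section \ref{series},
\begin{equation}\label{duality}
\nc f=|2|\sup_{t\in\T}|(t,f)|\qquad(f\in\cA_S).
\end{equation}

\begin{lemma}\label{depleted}
If $f\in\cA_S$ satisfies (A) or (B), then $\|\nu_f\|\le\nc f$.
\end{lemma}

\begin{proof}
Assume (A). We may suppose that $\T$ is local, so that all $\rho_i$ have the same dimension $d$ and the same sign. We treat one $\omega^j$-component at a time. After twisting, it is enough to bound $(\cL_S,f)$, where $\cL_S:=(\cL_S(\rho_i))_i$ and the $\rho_i$ are totally odd.

Let $\cG$ be the Galois group of the field cut out by the $\rho_i(1)$. Let $\Gamma_0\cong\Z_p$ be an open central subgroup on which every $\rho_i\omega$ is trivial. Localize $\Lambda$ at the prime $(p)$ of $\Z_p[[\Gamma_0]]$. Then $H^0(C^\bullet)$ disappears, so $C^\bullet$ becomes a complex of two projective modules in degrees $-1$ and $0$. They are stably isomorphic, because $[C^\bullet]$ comes from $K_1(\mathcal Q)$. By Theorem \ref{eimc}, $Z$ is therefore the class of a square matrix over the localized ring. Clearing denominators, we get
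\[
Z=[h]/[e],
\]
where $h$ is a square matrix over $\Lambda$ and $e\in\Z_p[[\Gamma_0]]$ is not divisible by $p$.

Amitsur's formula \cite{Am} expresses the determinant of $\sum x_jA_j$ as an integral polynomial in the scalars $x_j$ and the coefficients of the characteristic polynomials of words in the $A_j$. Apply it with each $A_j$ a matrix unit tensored with the image of a group element, and pass to the limit. It follows that the determinants of $h$ on the modules $\rho_i(1)\otimes\cO[[\Gamma]]$ form an element of $\T[[\Gamma]]$. The element $e$ acts on all these modules by one scalar $e'\in\Z_p[[\Gamma]]$, which is not divisible by $p$. So $e'^d\cL_S\in\T[[\Gamma]]$. Now \eqref{isometry} and \eqref{duality} give the bound.

Assume (B), and write $\rho_i=\Ind_F^\Q\psi_i$ and $\psi:=(\psi_i)_i$. Let $x\mapsto\bar x$ denote the action of $\Gal(F/\Q)$ on the group $\cC$ of (DR2), and let $c_1,c_2\in\cC$ be the complex conjugations. Then
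\[
\psi(c_1)=\psi(c_2)=z,\qquad \psi(x)+\psi(\bar x)\in\T.
\]
Let $\varepsilon$ generate the totally positive units, and let $U^S$ be the product of the local unit groups outside $S$. The group $\cC$ is the quotient of the finite ideles by $F_+^\times U^S\varepsilon^{\widehat\Z}$, and $c_1c_2$ is the class of $-1$. This class is non-trivial, because the $2$-adic closure of $\varepsilon^\Z$ has no element of order $2$.

We claim that $\psi(x)\in\T$ whenever $\bar x\in\{x,xc_1c_2\}$. Multiplying by $c_1$ if necessary, we may assume that $\bar x=x$. Represent $x$ by an idele. Then $\bar x/x=\alpha u\varepsilon^{2m}$ with $\alpha\in F_+^\times$, $u\in U^S$, and $m\in\widehat\Z$. Taking norms at $2$ shows that $\alpha\bar\alpha=1$. After replacing $x$ by $x\varepsilon^m/(1+\bar\alpha)$, we have $\bar x/x=u$. Since $F/\Q$ is unramified outside $S$, a further change by an element of $U^S$ makes $x$ an idele of $\Q$. If $g\in G_\Q$ corresponds to this idele, then $\psi(x)=\pm e_2(g)$. This proves the claim.

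Let $a\in\cC$ be the class of a rational integer $n>1$ that is prime to $S$ and satisfies $\psi(a)=1$. The measure $\lambda_a$ is invariant under $x\mapsto\bar x$. It is also invariant under translation by $c_1c_2$, since only totally odd characters have non-zero $L$-values at $0$. Its image on $\cC':=\cC/\langle c_1c_2\rangle$ is therefore $2\lambda'$, with $\lambda'$ integral.

Let $Y\subseteq\cC'$ be the preimage under $N$ of a compact open set, and put $Y_0:=\{x\in Y:\psi(x)\in\T\}$. This set is compact, open, and stable under conjugation. By the claim it contains all fixed points in $Y$. So $Y=Y_0\sqcup Y_1\sqcup\overline{Y_1}$ for some compact open $Y_1$, and
\[
\int_Y\psi\,d\lambda'=\int_{Y_0}\psi\,d\lambda'+\int_{Y_1}\big(\psi(x)+\psi(\bar x)\big)d\lambda'\in\T.
\]
By \eqref{duality}, $\|(1-n^2[n^2])\nu_f\|\le\nc f$. We conclude with \eqref{isometry}.
\end{proof}

\begin{proposition}\label{upper}
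Suppose that $f$ satisfies (A) or (B). If $p$ is exceptional, assume that $f=f^{\{p\}}$. Then $\nv f\le\nc f$.
\end{proposition}

\begin{proof}
The hypotheses pass to every $f|_{b,M}$, so it suffices to prove that
\begin{equation}\label{mass}
|L(0,f)|\le\nc f.
\end{equation}

\emph{The case $f=f^{\{p\}}$.} Enlarge $S$ to contain the primes occurring in the $D_i$. Let $d:=\max\dim\rho_i$, and let $e>0$ be divisible by $2(p-1)$ and by the order of the image of each $\rho_i$. Then every $P_v(\rho_i;X)$ divides $(1-X^e)^d$. Hence
\[
\prod_{v\in S\setminus\{p\}}(1-V_v^e)^df=\sum_mV_mf_{(m)},
\]
where $f_{(m)}\in\cA_S$ and $m$ runs over finitely many products of primes in $S\setminus\{p\}$. The summands have disjoint supports, so $\nc{f_{(m)}}\le\nc f$. By Lemma \ref{depleted}, the measure $\prod_v(1-[v^e])^d\,\nu_f$ has norm at most $\nc f$. By \eqref{isometry}, so does $\nu_f$. This gives \eqref{mass}.

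\emph{The general case.} Now $p$ is odd and not exceptional. We may assume that $f$ has coefficients in $\cO$. By the first case,
\begin{equation}\label{Up}
L(0,h)\equiv L(0,U_ph)\pmod\cO
\end{equation}
for every integral $h$ satisfying (A). Replacing $f$ by $U_p^jf$ for large $j$, we may assume that $\rho_i^{I_p}\ne0$ for all $i$. We may also assume that $\T$ is local and that the $\rho_i$ are totally odd.

Choose a suitable element $g$ for one constituent by Lemma \ref{suitable}, using a non-dihedral constituent if there is one. The characteristic polynomials are congruent, so $g$ is suitable for every $\rho_i$. The element $t:=(\det(1-\rho_i(g)))_i$ is a unit of $\T$.

The module $\mathcal W:=\T[U_p]f$ is finitely generated over $\cO$ and consists of integral series. It is the direct sum of a part on which $U_p-1$ is invertible and a part on which $U_p-1$ is topologically nilpotent. On the first part, $L(0,\cdot)$ is integral by \eqref{Up}. So we may assume that only the second part is present.

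Take $\ell$ and $\theta_{i,\ell}$ from Proposition \ref{zeros}, with $\ell$ large. For $h\in\mathcal W$ with $L(s,h)=\sum_{i,m}d_{i,m}m^{-s}L(s,\rho_i)$, define
\[
\theta_\ell(h):=\sum_{i,m}d_{i,m}[m]\,\theta_{i,\ell}=\sum_{b\in\Delta_\ell}\theta_\ell(h)_b[b].
\]
Its denominators are bounded independently of $h$ and $\ell$.

We have $h-V_pU_ph=h^{\{p\}}$. By Proposition \ref{zeros}(ii) and \eqref{moments}, the coefficient of $[b]$ in $\theta_\ell(h)-[p]\theta_\ell(U_ph)$ is $L(0,\cdot)$ applied to the part of $h^{\{p\}}$ whose exponents are prime to $\ell$ and map to $b$. It lies in $\cO$ by the first case. Thus $\theta_\ell(h)_{pb}\equiv\theta_\ell(U_ph)_b$ modulo $\cO$.

Let $o$ be the order of $[p]$. Summing over its orbits gives
\[
\aug\theta_\ell(h)\equiv\sum_{b}\theta_\ell\big((1+U_p+\dots+U_p^{o-1})h\big)_b\pmod\cO,
\]
where $b$ runs over representatives of $\Delta_\ell/\langle[p]\rangle$. Since $o$ is a power of $p$ that tends to infinity, the operator $1+U_p+\dots+U_p^{o-1}$ tends to zero on $\mathcal W$. So $\aug\theta_\ell(h)\in\cO$ for large $\ell$. By Proposition \ref{zeros}(iii), $L(0,th)\in\cO$. Taking $h=t^{-1}f$ proves \eqref{mass}.
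\end{proof}

\subsection{From values to coefficients}

\begin{proposition}\label{lower}
If $f$ satisfies (A) or (B), then $\nc f\le\nv f$.
\end{proposition}

\begin{proof}
For each $n$ and all large $S$, the series $(U_nf)^S$ lies in $\cA_S$ and has first coefficient $a_f(n)$. The same applies to $zf$. These operations do not increase $\nv\cdot$, so we may assume that $f\in\cA_S$.

We first show that $\T$ does not increase $\nv\cdot$ on $\cA_S$. Fix $g\in G_\Q$ and a class $b$ modulo $M$ with $p\nmid M$, and put $d:=\max\dim\rho_i$. Choose distinct primes $\ell_0,\dots,\ell_d\notin S$ whose Frobenius agrees with $g$ on all $\rho_i$ and on $\mu_{2pM}$. For $0\le k\le d$,
\[
(f|_{b,M})^{\{\ell_k\}}=\sum_{j=0}^d(-1)^jV_{\ell_k}^j\Big((e_j(g)f)|_{b\ell_0^{-j},M}\Big).
\]
The measure of the left side has norm at most $\nv f$. We thus have a linear system for the measures of the $d+1$ series in large parentheses. Up to a unit, its determinant is $\prod_{k<k'}(1-[\ell_k/\ell_{k'}])$, which lies in $\Z_p[[\Gamma]]$ and is not divisible by $p$. Cramer's rule and \eqref{isometry} give $\nv{e_j(g)f}\le\nv f$.

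Now fix $K$. For any $b$ and $M$, the functional $f\mapsto\frac12L(0,f|_{b,M})$ on $\cA_S$ takes values in $K$, so it is given by an element of $K^r$. This element lies in $\T$ by Proposition \ref{upper} and \eqref{duality}. Let $\mathfrak a\subseteq\T$ be the $\cO$-span of all these elements. Then
\[
\nv f=|2|\sup_{t\in\mathfrak a}|(t,f)|.
\]
By the previous paragraph and duality, $\mathfrak a$ is an ideal of $\T$. In view of \eqref{duality}, it remains to show that $\mathfrak a=\T$.

Suppose not. Every maximal ideal of $\T$ is the preimage of $\pi\cO$ under a coordinate projection. So some constituent $\rho$ satisfies $|L(0,f_\rho^S|_{b,M})|\le|2\pi|$ for all $b$ and $M$.

Let $\chi$ be a Dirichlet character such that $\rho\otimes\chi$ is totally odd. View it modulo an integer $M>2$ that is divisible by all primes of $S$. By \eqref{sign}, the terms $b$ and $-b$ are equal in the sum
\[
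L_{\{v\mid M\}}(0,\rho\otimes\chi)=\sum_{b\in(\Z/M)^\times}\chi(b)L(0,f_\rho^S|_{b,M}).
\]
The sum therefore has absolute value at most $|4\pi|=|2^{\dim\rho}\pi|$.

Replace $\chi$ by $\chi\xi$, with $\xi$ as in \eqref{mudef}. The absolute values of the omitted Euler factors tend to $1$. Hence $\mu(\rho\otimes\chi)\ge v_p(\pi)>0$ for every $\chi$ of the given parity. This contradicts Theorem \ref{mu}, applied to one totally odd twist of $\rho$.
\end{proof}

\subsection{Proofs of Theorems \ref{main}, \ref{quadratic}, and \ref{higher}}

In Theorems \ref{main} and \ref{higher}, the series $f^+$ satisfies (A), and $\nc{f^+}=\sup_{n>0}|A(n)|$. Propositions \ref{upper} and \ref{lower} give $\nc{f^+}=\nv{f^+}$. Proposition \ref{measure} and Lemma \ref{norms} then give \eqref{principle}.

In Theorem \ref{quadratic}, every exceptional prime divides $D$, and (B) holds for $p=2$. The same argument therefore gives
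\[
\sup_m|h_m|_p=\sup_{n\ne0}|2A(n)|_p\qquad\text{for every prime }p.
\]
It remains to check rationality. The map $f^+\mapsto(h_m)_m$ commutes with $\operatorname{Aut}(\C)$. By Proposition \ref{lower}, it is injective on series with two-dimensional constituents. So the $h_m$ are rational exactly when $f^+$ is, and in that case $f^-=zf^+$ is rational too. The theorem follows. \qed

\section{Further questions and outlook}\label{questions}

We close with four questions that our methods leave open.

{\bf 1).} Does the equality $\sup_m|h_m|_p=\sup_{n\neq0}|2A(n)|_p$ hold for every form of Galois type and every prime? At an exceptional prime, only the bound \eqref{mass} for series with terms divisible by $p$ is missing. At $p=2$ one would also need congruences between forms that do not come from a single quadratic field.

{\bf 2).} Our converse uses all roots of unity. For odd $p$, Iwasawa's conjecture predicts that the Taylor series of $f_\rho^{\{p\}}$ at the single point $q=1$ is already non-zero modulo $\pi$. Can explicit multisums like those of \cite{BLR} prove this for infinite families?

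{\bf 3).} Theorem \ref{main} attaches a series \eqref{habiro}, integral away from $2$, to every tetrahedral and octahedral Maass newform. Is any of these series $q$-hypergeometric?

{\bf 4).} The polynomials $h_m$ are defined for every congruence Maass cusp form of eigenvalue $1/4$. Is there a proof of \eqref{principle} that uses quantum modularity in place of the Galois representation?

\end{document}
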